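\documentclass[reprint,onecolumn,nofootinbib,prl,floatfix]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\dd{\mathrm{d}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\Sym{\mathrm{Sym}}
\def\paragraphTitle#1{\medskip\textbf{#1}. }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\emph{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}
\title{Measurement of local topological invariants from bulk tunnelling spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neural networks can estimate the winding marker of a disordered wire from the edge states visible in its local density of states. Their predictions are approximate, and tied to the family of Hamiltonians used for training. Here, we prove that energy-resolved tunnelling spectra determine the marker exactly, and that edge states are not needed. For the Kitaev chain with second nearest neighbours, four spectral moments on eleven consecutive sites almost surely fix the couplings between these sites, while three bulk moments do not always fix the winding number. For chains in class BDI with any finite range, any number of orbitals and generic couplings, the spectra in a bulk window of bounded size fix the whole Hamiltonian up to gauge. The tunnelling prefactor may be unknown and vary from site to site, and we bound the effect of noise. In contrast, every predictor based on a normalised zero-bias map has a strictly positive error. Disorder thus makes the topology visible in the bulk, where it can be hidden in a clean sample.
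\end{abstract}
\maketitle

The phases of a topological wire are labelled by an integer, which counts the protected states at its ends~\cite{Hasan2010,Kitaev2001}. A real sample is finite and disordered, and may contain segments in different phases. Its topology is then best described by a local quantity. For wires with chiral symmetry this is the winding marker~\cite{MondragonShem2014,Meier2018}, the one-dimensional counterpart of the Chern marker~\cite{Bianco2011}. The marker is built from off-diagonal elements of the ground-state projector, which are hard to access in a solid.

Scanning tunnelling microscopy (STM) provides a diagonal quantity, the local density of states (LDOS), up to an unknown prefactor. Caio, Caccin, Baireuther, Hyart and Fruchart~\cite{Caio2019} trained a neural network to predict the spatially averaged marker of a disordered Kitaev chain from its normalised LDOS near zero energy. They reached a root mean squared error of $0.275$, and found that the prediction fails when the ends of the chain are hidden from the network. They also asked whether a general rule can be learned for larger and larger families in class BDI, with longer hoppings and more orbitals.

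Neural networks have since been used to infer the Bott index from the LDOS~\cite{Noronha2024}, the disorder and topology of nanowires from their conductance~\cite{Taylor}, and an on-site potential from an LDOS map~\cite{Paul2025}. These results are numerical, and each concerns a prescribed model. Recent work on certification from boundary measurements notes that the end spectra of different phases can nearly coincide~\cite{Farajollahpour2026}. In otherwise clean two-band chains, the winding number can be read from the Friedel oscillations around a defect or an edge~\cite{Dutreix}. The closest rigorous result known to us is that of Liu et al.~\cite{Liu2024}, who recover the four parameters of a periodic bilayer from moments of its LDOS, and leave longer ranges and several orbitals open. Other uniqueness theorems apply to scalar tridiagonal matrices, or use data that STM does not provide, such as matrix-valued Green's functions or the spectra of nested minors~\cite{Teschl1998,Gesztesy2002,Maciazek2022}.

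In this article, we show that a general rule exists if the energy dependence of the LDOS is retained. It is exact, requires no training, and gives the marker site by site. We first treat the model of Ref.~\cite{Caio2019}, and then generic chains of any finite range and any number of orbitals in class BDI, including composite ones. Our input is richer than that of Ref.~\cite{Caio2019}. We prove that some additional input is necessary, since no function of theirs can be exact.

\paragraphTitle{Local winding marker}
We consider open chains of $L$ sites, with $d=2n$ components per site. In class BDI, the Hamiltonian and the chiral symmetry can be written as
\begin{equation}\label{eq:H}
H=\begin{pmatrix}0&A\\A^T&0\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
\end{equation}
Here, $A$ consists of real $n\times n$ blocks $A_{xy}$, which vanish for $|x-y|>R$, with $R\geq1$. We call its remaining entries the \emph{couplings}. A property is \emph{generic} if it holds outside the zero set of a non-zero polynomial in the couplings. It then holds almost surely whenever the couplings have a joint probability density, however weak the disorder and however inhomogeneous the mean values.

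Let $U$ be the upper right block of $Q=\operatorname{sgn}H$. The marker of Ref.~\cite{Caio2019} and its partner on the other chiral component are
\begin{equation}\label{eq:marker}
w(x)=\sum_y(x-y)\|U_{xy}\|^2,\qquad \tilde w(x)=\sum_y(y-x)\|U_{yx}\|^2,
\end{equation}
where $\|\cdot\|$ is the Frobenius norm. In a homogeneous insulator, both average to the winding number.

A \emph{gauge transformation} is a map $H\mapsto OHO^T$, where $O$ is orthogonal, acts within each site, and obeys $O\Gamma O^T=\pm\Gamma$ with one sign for the whole chain. For the sign $+$, both markers are unchanged. For the sign $-$, the pair $(w,\tilde w)$ becomes $(-\tilde w,-w)$, which amounts to the opposite convention for $\Gamma$. The gauge class of $H$ therefore fixes $(w+\tilde w)/2$ up to one overall sign.

\paragraphTitle{Measurement from spectral moments}
The LDOS summed over the internal degrees of freedom, and its moments, are
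\begin{equation}\label{eq:ldos}
\rho_x(E)=\frac1d\tr\,[\delta(E-H)]_{xx},\qquad m_k(x)=\int E^k\rho_x(E)\,\dd E .
\end{equation}
We model the differential conductance as $G_x(V)=g_x\int\kappa(V-E)\rho_x(E)\,\dd E$. The prefactors $g_x>0$ are unknown. The resolution function $\kappa$, for instance the thermal one, is known, normalised, and has finite moments $\kappa_j$. Since $m_0=1$,
\begin{equation}\label{eq:deconv}
\frac{\int V^kG_x(V)\,\dd V}{\int G_x(V)\,\dd V}=\sum_{j=0}^k\binom kj\kappa_{k-j}\,m_j(x).
\end{equation}
This triangular system gives the moments without calibrating the tip or resolving individual levels.

\paragraphTitle{Results}
The Kitaev chain of Ref.~\cite{Caio2019} has $n=1$, and its only couplings are
\begin{equation}\label{eq:kitaev}
A_{xx}=\mu_x,\qquad A_{x,x+1}=s_x=2J_1(x),\qquad A_{x-1,x+1}=t_x=2J_2(x-1).
\end{equation}
A normal tip couples to the electron state $(1,1)/\sqrt2$ on a site. For this model, $\rho_x$ and $m_k(x)$ refer to the spectral density of that state, whose even part is Eq.~\eqref{eq:ldos}.

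\begin{theorem}\label{th:kitaev}
Fix any non-zero hoppings $s_x,t_x$ in Eq.~\eqref{eq:kitaev}, and any eleven consecutive sites. For almost every choice of the on-site energies, every chain of the form \eqref{eq:kitaev} with the same $m_1,\dots,m_4$ on these sites has the same couplings among them, up to a gauge transformation $O_x=\pm1$. For $L\geq11$, four moments per site thus almost surely determine $w(x)$ at every site, including its sign.
\end{theorem}

The theorem applies to the ensemble on which Ref.~\cite{Caio2019} obtained an error of $0.275$. With noiseless spectra, the error is zero. It also applies to composite chains, and to samples at a phase transition, since no gap is assumed. All proofs are given in the Supplemental Material.

The mechanism can be seen in the moments themselves. With $S_x=s_x^2$, $T_x=t_x^2$ and
\begin{equation}\label{eq:sigma}
\sigma_x=T_{x-1}+S_{x-1}+S_x+T_{x+1},\qquad c_x=s_{x-1}s_xt_x,
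\end{equation}
they read
\begin{align}
m_1(x)&=\mu_x,\qquad m_2(x)=\mu_x^2+\sigma_x/2,\qquad m_3(x)=\mu_x^3+\mu_x\sigma_x+c_x,\label{eq:m123}\\
2m_4(x)&=2\mu_x^4+3\mu_x^2\sigma_x+2(\mu_{x-1}c_{x-1}+2\mu_xc_x+\mu_{x+1}c_{x+1})\nonumber\\
&\quad+T_{x-1}\mu_{x-2}^2+S_{x-1}\mu_{x-1}^2+S_x\mu_{x+1}^2+T_{x+1}\mu_{x+2}^2+\chi_x,\label{eq:m4}
\end{align}
where $\chi_x$ depends only on the hoppings. The first three moments give $\mu_x$, $\sigma_x$ and $c_x$, and leave at most three free parameters in the hoppings of the window. The fourth moment weights each bond by the squared on-site energy at its far end. These weights are known and random, and they select one solution.

Three bulk moments would not be enough. The infinite chains with uniform hoppings $(s,t)=(\sqrt6,1)$ and $(\sqrt3,2)$ both have $\sigma=14$ and $c=6$. For any common on-site energies, they share $m_1$, $m_2$ and $m_3$. At $\mu=0$, their winding numbers are $-1$ and $-2$, and their energies satisfy $|E|\geq2-\sqrt3>1/4$. The winding numbers thus survive any disorder with $|\mu_x|\leq1/4$.

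Nor can a bulk rule hold for every Hamiltonian. The clean infinite chain with $(s,t)=(0,1)$ consists of two interleaved copies of the chain with $(s,t)=(1,0)$. Their LDOS agree at all energies, but for $|\mu|<1$ their winding numbers are $-2$ and $-1$. Our main result is that generic disorder removes all such coincidences.

\begin{theorem}\label{th:general}
For every $n$ and $R$ there is a length $\ell$, independent of $L$, with the following property. Let $x$ be a site at distance at least $\ell$ from the ends, and let $H$ be a generic chain of the form \eqref{eq:H}. Every chain $H'$ with the same $n$, $R$, $L$, and the same LDOS \eqref{eq:ldos} on the sites $|y-x|\leq\ell$, is gauge equivalent to $H$. These spectra therefore determine $(w,\tilde w)$ at every site, up to the global exchange $(w,\tilde w)\to(-\tilde w,-w)$.
\end{theorem}

Gauge transformations preserve Eq.~\eqref{eq:ldos}, so nothing more could be determined. The winding number may be arbitrarily large, and the relative signs between the segments of a composite chain are fixed. The tip need not distinguish orbitals, sublattices, or particles from holes.

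The idea of the proof is that the densities on neighbouring sites obey linear relations, whose coefficients are polynomials in the energy and depend only on the nearby couplings. Disorder in the rest of the chain ensures that there are no other relations. Finitely many moments then reveal the relations, and these in turn fix the couplings.

Reconstructing a distant part of the chain from one window requires exact data. With noisy data, one should instead fit a chain $H'$ to the moments around the site of interest. Let $w_\Lambda(x)$ be the marker \eqref{eq:marker} with the sum restricted to $|y-x|\leq\Lambda$, so that $w_L=w$. We estimate it by the same expression $w_{\rm p}(x)$, with $Q$ replaced by $f_N(H')$, where
\begin{equation}
f_N(E)=\int_0^E(1-u^2)^N\dd u\Big/\int_0^1(1-u^2)^N\dd u .
\end{equation}
Here all couplings of $H$ and $H'$ are taken to be at most $1/[n(2R+1)]$ in modulus, so that the spectra lie in $[-1,1]$.

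\begin{theorem}\label{th:noise}
For every $n$ and $R$ there are constants $K$ and $C$ with the following property. Let the couplings of $H$ be independent, with probability densities at most $1/\zeta$. Let $N\geq1$, $0<\eta<1$, and let $x$ be at distance at least $CN$ from the ends. With probability at least $1-\eta$, every $H'$ that reproduces $m_1,\dots,m_K$ within $\delta$ on the sites $|y-x|\leq CN$ gives
\begin{equation}\label{eq:error}
|w_{\rm p}(x)-w_\Lambda(x)|\leq C\Lambda\Big[\sqrt{\nu_x(\gamma)}+e^{-N\gamma^2}+\Big(\frac{N}{\zeta\eta}\Big)^{C}\delta\Big]
\end{equation}
for all $\Lambda$ and $0<\gamma<1$, possibly after the exchange $w\to-\tilde w$. Here, $\nu_x(\gamma)$ is the weight of $\rho_x$ in $(-\gamma,\gamma)$. The same holds within the family \eqref{eq:kitaev}, with $K=4$ and no exchange.
\end{theorem}

The noise enters linearly, and the constants do not depend on $L$. The first term is the low-energy weight at the site $x$, which is itself a tunnelling observable. If it decays as a power of $\gamma$, an accuracy $\varepsilon$ requires a window size and an inverse noise level that are polynomial in $\Lambda/\varepsilon$.

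Finally, we return to the input of Ref.~\cite{Caio2019}. This is the profile $\rho(x)$ obtained by integrating the LDOS over a window of $1\%$ of the bandwidth around zero energy, normalised so that $\sum_x\rho(x)=1$. The label $\bar w$ is the average of $w(x)$ over the central third of the chain.

\begin{theorem}\label{th:nogo}
Let $L\geq12$, and let the couplings \eqref{eq:kitaev} have a joint density with a positive lower bound on every compact set, as in the Gaussian ensemble of Ref.~\cite{Caio2019}. There is a $p>0$ such that every measurable function of the profile $\rho(x)$ differs from $\bar w$ by at least $0.4$, with probability at least $p$.
\end{theorem}

Indeed, there is an open set of profiles, each produced both by a chain with $\bar w\simeq-1$ and by a chain with $\bar w\simeq-2$. No network or training set can remove this ambiguity. Our proof gives no useful value for $p$, so it does not say how much of the error found in Ref.~\cite{Caio2019} is intrinsic.

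\paragraphTitle{Discussion}
We have shown that uncalibrated tunnelling spectra determine the winding marker of a generically disordered chain in class BDI. The marker can be estimated from spectra taken around the site of interest, so the measurement is as local as the quantity it targets. A single fitting rule, given $n$ and $R$, takes the place of a network trained for each family of samples.

The results have several limitations. Equation~\eqref{eq:deconv} assumes that the band of the chain can be separated from the background, and that the prefactor does not depend on the bias. A thermally broadened conductance is analytic in the bias, so any bias interval suffices in principle for Theorems~\ref{th:kitaev} and~\ref{th:general}, but we claim no stability for this extrapolation. Theorem~\ref{th:general} asks for generic values of all the couplings, whereas Theorem~\ref{th:kitaev} needs only on-site disorder. The general constants $K$, $\ell$ and $C$ may be large. We have neither bounded the computational cost of the fit nor tested it numerically. Small explicit constants for multi-orbital wires, and an extension to the Chern marker, are natural next steps.

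\clearpage
\appendix
\begin{center}\textbf{Supplemental Material}\end{center}

We use the following standard facts on semialgebraic sets~\cite{BCR}. Sets defined from polynomial inequalities with quantifiers are semialgebraic. If a semialgebraic map has non-empty fibres of dimension $j$ (at most $j$), its domain has dimension equal to (at most) $j$ plus that of its image. A semialgebraic subset of $\RR^p$ with empty interior has dimension less than $p$, and lies in the zero set of a non-zero polynomial. A polynomial map sends the set where its Jacobian has rank less than $j$ to a set of dimension less than $j$.

\section{Kitaev chain from four moments}

Here we prove Theorem~\ref{th:kitaev}. The electron moments are $m_{2j+1}=[(AA^T)^jA]_{xx}$ and $2m_{2j}=[(AA^T)^j+(A^TA)^j]_{xx}$. Couplings that leave the chain are set to zero. The non-zero entries on and above the diagonal are
\begin{align*}
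(AA^T)_{xx}&=\mu_x^2+S_x+T_{x+1},& (A^TA)_{xx}&=\mu_x^2+S_{x-1}+T_{x-1},\\
(AA^T)_{x,x+1}&=s_x\mu_{x+1}+t_{x+1}s_{x+1},& (A^TA)_{x,x+1}&=\mu_xs_x+s_{x-1}t_x,\\
(AA^T)_{x,x+2}&=t_{x+1}\mu_{x+2},& (A^TA)_{x,x+2}&=\mu_xt_{x+1}.
\end{align*}
These give Eq.~\eqref{eq:m123}. Summing the squares in row $x$ of both matrices gives Eq.~\eqref{eq:m4}, with
\begin{equation}
\chi_x=(S_x+T_{x+1})^2+(S_{x-1}+T_{x-1})^2+S_{x-2}T_{x-1}+(S_{x-1}+S_x)T_x+S_{x+1}T_{x+1}.
\end{equation}

Label the sites $1,\dots,11$, and denote by primes a second chain with the same moments. By Eq.~\eqref{eq:m123}, it has the same $\mu_y$, $\sigma_y$ and $c_y$. Since $c_2,\dots,c_{10}\neq0$, the numbers $S'_1,\dots,S'_{10}$ are positive, and $T'_y=c_y^2/(S'_{y-1}S'_y)$ for $2\leq y\leq10$. Hence
\begin{equation}\label{eq:rec}
\sigma_y=\frac{c_{y-1}^2}{S'_{y-2}S'_{y-1}}+S'_{y-1}+S'_y+\frac{c_{y+1}^2}{S'_yS'_{y+1}},\qquad y=3,\dots,9 .
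\end{equation}
Any three consecutive $S'_y$ determine the others. The set $\mathcal S$ of positive solutions thus has dimension at most three. It does not depend on the on-site energies.

Fix $S'\in\mathcal S$ with $S'\neq S$. Write $\delta S=S'-S$, $\delta T=T'-T$ and $u_j=\mu_j^2$. Equality of the fourth moments means that
\begin{equation}\label{eq:lin}
\delta T_{y-1}\,u_{y-2}+\delta S_{y-1}\,u_{y-1}+\delta S_y\,u_{y+1}+\delta T_{y+1}\,u_{y+2}=\chi_y-\chi'_y,\qquad y=3,\dots,9 .
\end{equation}
We claim that this linear system for $u\in\RR^{11}$ has rank at least four.

No row vanishes, since otherwise $S'$ and $S$ would agree at $y-1,y,y+1$, and hence everywhere. Each row sums to zero, by Eq.~\eqref{eq:rec}. The last non-zero entry of row $y$ is therefore in column $y-1$, $y+1$ or $y+2$, and only the rows $j-2$, $j-1$ and $j+1$ can end in column $j$. If row $j-1$ does so, then $\delta T_j=0$. If row $j+1$ does so, then $\delta T_j=-\delta S_j\neq0$. At most two rows thus end in any column. The seven rows end in at least four distinct columns, which proves the claim.

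We conclude by a dimension count of the kind used in identifiability theory~\cite{Sontag2002}. The pairs $(S',u)$ with $S'\in\mathcal S\setminus\{S\}$ that solve Eq.~\eqref{eq:lin} form a semialgebraic set of dimension at most $3+7=10$. Its projection on $u\in\RR^{11}$ has measure zero, and so does the corresponding set of $\mu$. For all other $\mu$, we have $S'=S$. Signs $O_y=\pm1$ then make $s'=s$, and $c'=c$ gives $t'=t$. Applied to every window, the argument fixes all $\mu_y$, $S_y$ and $c_y$, and hence the chain up to these signs. This proves Theorem~\ref{th:kitaev}.

\section{General chains in class BDI}

Here we prove Theorem~\ref{th:general}, with $x=0$. A matrix is \emph{odd} if it anticommutes with $\Gamma$, and \emph{on-site} if it acts within each site. We write $\tau$ for the on-site exchange of the two chiral components. A chain is \emph{regular} if all blocks $H_{y,y+R}$ are invertible, which is a generic condition. We set $I=\{1,\dots,2R\}$ and $D=2Rd$. The space $\Sym$ of symmetric $D\times D$ matrices has dimension $M=D(D+1)/2$.

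\paragraphTitle{Local solutions}
Let $H$ be regular on an interval $W\supset I$. A \emph{solution on $W$} obeys $[(H-E)\psi](y)=0$ whenever $[y-R,y+R]\subset W$. Its values on any $2R$ consecutive sites are arbitrary, and determine the others. Thus $\psi(y)=\Phi_y(E)\,\psi|_I$, where $\Phi_y$ is a $d\times D$ matrix, rational in the couplings and polynomial in $E$ of degree at most $|W|$. Let $\Pi(E)$ be the $I\times I$ block of the projector on $\ker(H-E)$. Eigenvectors restrict to solutions, so the weight of $\rho_y$ at the energy $E$ is
\begin{equation}\label{eq:weight}
\tfrac1d\tr[q_y(E)\Pi(E)],\qquad q_y=\Phi_y^T\Phi_y\in\Sym .
\end{equation}
Linear relations among the $q_y$ are therefore relations among the measured densities. Local linear constraints also underlie Hamiltonian learning from correlation functions~\cite{Bairey2019}.

The Wronskian $\sum_{y\leq c<z}[\psi(y)^TH_{yz}\phi(z)-\phi(y)^TH_{yz}\psi(z)]$ of two solutions does not depend on the cut $c$. In terms of the $R$ sites on each side of the cut, its matrix is $\left(\begin{smallmatrix}0&B\\-B^T&0\end{smallmatrix}\right)$, where $B$ is block triangular and invertible. The inverse of this matrix also has vanishing diagonal blocks. Calling $J$ this inverse for the cut in the middle of $I$, we get $\Phi_yJ\Phi_y^T=0$ for all $y\in W$. Hence $q_y\in Z_d$, where
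\begin{equation}
Z_k=\{q\in\Sym(\CC):\ \operatorname{rank}q\leq k,\ qJq=0\},\qquad 1\leq k\leq D/2 .
\end{equation}
An element of rank $j$ has the form $\sum_{i\leq j}v_iv_i^T$, where the $v_i$ form a basis of a $J$-isotropic subspace. By Witt's theorem, these elements form one orbit of the symplectic group. There are $jD-j(j-1)/2$ parameters in the $v_i$, which are defined up to $O(j,\CC)$, so the orbit has dimension $j(D-j+1)$. The variety $Z_k$ is the closure of the orbit of rank $k$, and is irreducible. Note that $Z_1$ consists of all symmetric matrices of rank at most one, and spans $\Sym$.

\paragraphTitle{Three generic properties}
Each of the next three lemmas states that a certain matrix has its largest possible rank. The entries of this matrix are rational in the couplings and polynomial in $E$. One example thus proves the statement for generic couplings and all but finitely many $E$.

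\begin{lemma}\label{lem:indep}
For every $m$ there is a $K_0$ such that the following holds for generic chains extending $(K_0+m)R$ sites beyond both ends of $I$. If a $\Sym$-valued polynomial $F$ of degree at most $m$ satisfies $\sum_EE^k\tr[F(E)\Pi(E)]=0$ for $0\leq k\leq K_0$, then $F=0$.
\end{lemma}
\begin{pf}
For $F=\sum_iF_iE^i$, the sums equal $\sum_i\tr[F_i(H^{k+i})_{II}]$. They are polynomials in the couplings within the stated distance. The example may therefore have any length, and need not be regular.

Choose $M$ real vectors $\psi=(\psi_{\rm L},\psi_{\rm R})$ on $I$, with both halves non-zero, such that the $\psi\psi^T$ span $\Sym$. Assign to each of them $m+1$ positive energies $E_j$, all distinct. We construct a chain in which each $\Pi(E_j)$ is a positive multiple of the corresponding $\psi\psi^T$. Let $K_0$ be the number of its distinct eigenvalues. By the Vandermonde determinant, the hypothesis gives $\psi^TF(E_j)\psi=0$ for all $j$. Each polynomial $\psi^TF\psi$ then has $m+1$ roots, so $F=0$.

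Inside $I$, take $H_{y,y+R}=\tau$ and no other coupling. To one half of $I$, attach a chiral dimer with levels $\pm\epsilon$ and eigenvectors $e_+$, $e_-=\Gamma e_+$, through the odd coupling $be_+^T-\Gamma be_-^T$. Here $b$ is a real vector on that half, and $\epsilon>0$ differs from all $E_j$. The dimer contributes the self-energy
\begin{equation}
\frac{bb^T}{E-\epsilon}+\frac{\Gamma bb^T\Gamma}{E+\epsilon}.
\end{equation}
The tuples of self-energies $(\Sigma(E_j))_j$ produced by finitely many dimers form a convex cone. Let $\epsilon\to E_j$ from either side, with $b=|E_j-\epsilon|^{1/2}b_0$. The limit is $\pm b_0b_0^T$ at $E_j$, and zero at the other energies. The cone is thus dense in the space of tuples of symmetric matrices. Being convex, it is the whole space.

With dimers on both halves, the eigenvectors at $E_j$ correspond to the kernel of $\left(\begin{smallmatrix}X&\tau\\\tau&Y\end{smallmatrix}\right)$, where the symmetric matrices $X$ and $Y$ can be chosen freely for each $j$. Take $X$ invertible with $X\psi_{\rm L}=-\tau\psi_{\rm R}$; a multiple of a reflection or of the identity will do. Take $Y-\tau X^{-1}\tau$ to be the projector orthogonal to $\psi_{\rm R}$. The kernel is then spanned by $\psi$.

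It remains to arrange the dimers into a chain, by a block version of the recursion method~\cite{Haydock1972}. Add uncoupled dimers of zero energy until the number on the right is a multiple of $n$. For $y=R+1,R+2,\dots$, apply $H$ to site $y$, and project on the part of the right dimer space that has not yet been used. The result is $\Gamma$-invariant, with at most $n$ dimensions of each chirality. Define site $y+R$ as an unused $\Gamma$-invariant subspace that contains it and has exactly $n$ dimensions of each chirality. This exhausts the dimers and gives couplings of range at most $R$. The left side is treated in the same way.
\end{pf}

\begin{lemma}\label{lem:rich}
There is an $\ell_0\geq2R$ such that, for generic couplings and all but finitely many $E$, every polynomial of degree at most $d+1$ on $\Sym$ that vanishes at $q_1(E),\dots,q_{\ell_0}(E)$ vanishes on $Z_d$. In particular, these matrices span $\Sym$.
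\end{lemma}
\begin{pf}
The rank of the evaluation at these points is at most the dimension of the space of such polynomials restricted to $Z_d$, which does not depend on $J$. We need an example with equality.

Fix $E>0$ and group the sites into cells of $R$ sites, with wave functions $\Psi_j$. Inside cell $j$, take any odd symmetric matrix $V_j$. Between cells $j$ and $j+1$, take the hopping $B_j=\tau\Delta_j^{-1}$, with $\Delta_j$ diagonal and invertible. In the variables $(\Psi_j,B_{j-1}^T\Psi_{j-1})$, the Wronskian is the standard symplectic form, and the transfer matrices are
\begin{equation}
\mathcal T(\Delta,V)=\begin{pmatrix}\Delta\tau&0\\0&\Delta^{-1}\tau\end{pmatrix}\begin{pmatrix}E-V&-1\\1&0\end{pmatrix}.
\end{equation}
As in the study of Lyapunov exponents~\cite{Goldsheid1989}, consider the Zariski closure $\mathcal G$ of their products. It is a closed subsemigroup of $Sp(D,\CC)$, and hence a group. Let $\mathcal T_0=\mathcal T(1,0)$. The elements $\mathcal T(\Delta,0)\mathcal T_0^{-1}=\diag(\Delta,\Delta^{-1})$ are Zariski dense in a maximal torus. The Lie algebra of $\mathcal G$ is therefore the sum of the Cartan algebra and of certain root spaces.

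The elements $\mathcal T(1,V)\mathcal T_0^{-1}=\left(\begin{smallmatrix}1&-\tau V\tau\\0&1\end{smallmatrix}\right)$ and $\mathcal T_0^{-1}\mathcal T(1,V)=\left(\begin{smallmatrix}1&0\\V&1\end{smallmatrix}\right)$ give the roots $\pm(e_a+e_b)$ for all components $a,b$ of opposite chirality. Conjugating the Cartan element $\diag(1,-1)$ by $\mathcal T_0^{\pm1}$ gives $\left(\begin{smallmatrix}-1&2E\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}-1&0\\-2E&1\end{smallmatrix}\right)$, and hence all the roots $\pm2e_a$. Commutators give $\pm(e_a-e_b)$ for opposite chiralities, and then all remaining roots. Thus $\mathcal G=Sp(D,\CC)$.

For the first site of a cell, $\Phi_y$ consists of the first $d$ rows of a product of transfer matrices. Over all continuations of a given chain, these products are Zariski dense in $Sp(D,\CC)$. By Witt's theorem, the resulting $q_y$ are Zariski dense in $Z_d$. If a polynomial vanishes at all $q_y$ obtained so far, but not on $Z_d$, we can therefore continue the chain to a site where it does not vanish. Each such step increases the rank of the evaluation, so finitely many steps suffice.
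\end{pf}

\begin{lemma}\label{lem:rigid}
Restrict a generic $H$ to an interval of at least three sites, and let $Y$ be on-site. (i) If $[Y,H]=0$, then $Y$ is a multiple of the identity. (ii) For all but finitely many $E$, the same holds if $Y(H-E)$ is symmetric.
\end{lemma}
\begin{pf}
Overlapping triples reduce the claim to three sites. Take $H_{11}=H_{33}=H_{13}=0$, $H_{12}=\tau$ and $H_{23}=\Delta\tau$, where $\Delta$ is diagonal with distinct positive entries. Let all entries of $A_{22}$ be non-zero. In case (i), $Y_2$ commutes with $H_{23}H_{32}=\Delta^2$, so it is diagonal. It also commutes with $H_{22}$, so it is scalar. The invertible hoppings give $Y_1=Y_2=Y_3$. In case (ii), take $E\neq0$. The diagonal blocks show that $Y_1$ and $Y_3$ are symmetric, and $Y_1\tau=\tau Y_2^T$ shows that $Y_2$ is. Then $[Y,H]=0$, and case (i) applies.
\end{pf}

\paragraphTitle{Local uniqueness}
We first identify the linear maps that respect the variety $Z_d$.

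\begin{lemma}\label{lem:preserver}
Let $Z_d$ and $Z'_d$ be defined by two symplectic forms. A real invertible linear map $\mathcal L$ on $\Sym$ with $\mathcal L(Z_d)\subset Z'_d$ has the form $\mathcal L(q)=\pm g^Tqg$, with $g$ real and invertible.
\end{lemma}
\begin{pf}
Both varieties are irreducible and have the same dimension, so $\mathcal L(Z_d)=Z'_d$. We show that the singular locus of $Z_k$ is $Z_{k-1}$ for $k\geq2$. The points of rank $k$ form an open orbit, and are smooth.

Let $q$ have rank $j<k$ and image $\mathcal U$, and put $D'=D-2j$, $k'=k-j$. The tangent space to the orbit of $q$ has dimension $j(D-j+1)$, and maps to zero in the symmetric square of $\CC^D/\mathcal U$. The tangent space to $Z_k$ also contains $vv^T$ for every $v$ in the symplectic complement of $\mathcal U$, because the line $q+\CC vv^T$ lies in $Z_k$. These vectors supply $D'(D'+1)/2$ further dimensions. On the other hand, $k'\leq D'/2$ gives
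\begin{equation}
\dim Z_k-j(D-j+1)=k'(D'-k'+1)<D'(D'+1)/2 .
\end{equation}
Hence $q$ is singular.

Taking singular loci repeatedly, we find that $\mathcal L$ maps the matrices of rank one onto themselves. Through the Veronese embedding $[v]\mapsto[vv^T]$, it induces an automorphism of projective space. Every such automorphism is linear~\cite{Harris}, and this one is real because it preserves real points. Thus $\mathcal L(vv^T)=\lambda(v)\,g^Tvv^Tg$. The function $\lambda$ is continuous on complex projective space, and its values are eigenvalues of a fixed linear map, so it is a real constant. Rescaling $g$ makes it $\pm1$.
\end{pf}

\begin{lemma}\label{lem:local}
For every $r\geq\ell_0$ there are $K$ and $\ell$ with the following property. Let $H$ be a generic chain on $[-\ell,\ell]$, and $H'$ any regular one with the same $m_1,\dots,m_K$ on $W=[-r-R,r+R]$. Then their restrictions to $[-r,r]$ are gauge equivalent.
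\end{lemma}
\begin{pf}
Take $K_0$ from Lemma~\ref{lem:indep} with $m=2(M+1)|W|$, and set $K=K_0+m$ and $\ell=r+R+KR$.

By Cramer's rule, the linear relations $\sum_{y\in W}a_y(E)q'_y(E)=0$ over the field $\RR(E)$ have a basis of polynomial vectors of degree at most $2M|W|$. For each of them, Eq.~\eqref{eq:weight} gives $\sum_y\int E^ka_y\rho'_y\,\dd E=0$. For $k\leq K_0$, the same holds for $\rho_y$, since the moments agree. Lemma~\ref{lem:indep}, applied to $F=\sum_ya_yq_y$, gives $F=0$.

Every relation among the $q'_y$ thus holds among the $q_y$, so $q'_y\mapsto q_y$ defines a linear map over $\RR(E)$. It is onto $\Sym$ by Lemma~\ref{lem:rich}, and hence is an automorphism of $\Sym$. Fix a real $E\neq0$ at which neither this map nor its inverse has a pole, and at which Lemmas~\ref{lem:rich} and~\ref{lem:rigid} hold. We obtain a real invertible $\mathcal L$ with $\mathcal L(q_y)=q'_y$ for all $y\in W$.

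The next step is in the spirit of Castelnuovo's lemma, which recovers a curve from the quadrics through finitely many of its points. The variety $Z'_d$ is defined by equations of degrees $2$ and $d+1$. Composed with $\mathcal L$, they vanish at all $q_y$, and hence on $Z_d$ by Lemma~\ref{lem:rich}. Lemma~\ref{lem:preserver} gives $q'_y=g^Tq_yg$, where positivity fixes the sign. Two real $d\times D$ matrices with the same Gram matrix differ by an orthogonal factor, so $\Phi'_y=O_y\Phi_yg$ with $O_y\in O(d)$.

It follows that $H''=O^TH'O$ has the same solutions on $W$ as $H$, at the energy $E$. For $|y|\leq r$, their restrictions to $[y-R,y+R]$ form the kernel of block row $y$ of $H-E$. Block row $y$ of $H''-E$ is therefore a left multiple of this row. On $[-r,r]$ we get $H''-E=Y(H-E)$, with $Y$ on-site. The left side is symmetric, so $Y$ is scalar by Lemma~\ref{lem:rigid}(ii). The diagonal blocks of $H$ and $H''$ are traceless and $E\neq0$, so $Y=1$ and $H''=H$ on $[-r,r]$.

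Finally, $O^T\Gamma O$ and $\Gamma$ both anticommute with $H$ on this interval. Their product is scalar by Lemma~\ref{lem:rigid}(i), so $O^T\Gamma O=\pm\Gamma$.
\end{pf}

\paragraphTitle{From uniqueness to stability}
The next lemma removes the condition that $H'$ be regular, and makes the conclusion quantitative.

\begin{lemma}\label{lem:stable}
Let $\mathbf m$ be a polynomial map on $\RR^p$, and $\mathcal D$ a semialgebraic pseudometric bounded by a multiple of the Euclidean distance. Suppose that, for some polynomial $P\neq0$, the conditions $\mathbf m(H)=\mathbf m(H')$ and $P(H)P(H')\neq0$ imply $\mathcal D(H,H')=0$.
(i) For generic $H$, the condition $\mathbf m(H)=\mathbf m(H')$ alone implies $\mathcal D(H,H')=0$.
(ii) For every compact cube there is a polynomial $P_1\neq0$ such that, for all $H,H'$ in the cube,
\begin{equation}\label{eq:lip}
|P_1(H)|\,\mathcal D(H,H')\leq\|\mathbf m(H)-\mathbf m(H')\| .
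\end{equation}
\end{lemma}
\begin{pf}
Let $j$ be the maximal rank of the Jacobian of $\mathbf m$. Near a point of rank $j$, the fibres of $\mathbf m$ are manifolds of dimension $p-j$. Let $\mathcal B_1$ be the set of points of lower rank. Let $\mathcal B_2$ be the set of points of rank $j$ near which $P$ vanishes identically on their fibre. The set $\mathbf m(\mathcal B_1)$ has dimension less than $j$. So does $\mathbf m(\mathcal B_2)$, because $\mathcal B_2\subset\{P=0\}$ has dimension less than $p$, while its non-empty fibres have dimension $p-j$. Every open ball has an image of dimension $j$, so $\mathbf m^{-1}(\mathbf m(\mathcal B_1\cup\mathcal B_2))$ has empty interior.

A generic $H$ therefore has $P(H)\neq0$ and a fibre that avoids $\mathcal B_1\cup\mathcal B_2$. Each point of this fibre is a limit of points of the fibre with $P\neq0$. Continuity of $\mathcal D$ gives (i).

By the constant rank theorem, near each point of this fibre the distance from $H'$ to the fibre is at most a constant times $\|\mathbf m(H')-\mathbf m(H)\|$. With (i) and compactness, there is a smallest finite $\beta(H)\geq0$ such that $\mathcal D(H,H')\leq\beta(H)\|\mathbf m(H)-\mathbf m(H')\|$ for all $H'$ in the cube. The graph of $\beta$ is semialgebraic with empty interior. Hence $\sum_{i\leq k}a_i(H)\beta(H)^i=0$ for some polynomials $a_i$, with $k\geq1$ and $a_k\neq0$. Cauchy's bound on the roots gives $|a_k|\beta\leq\sum_i|a_i|$, which is bounded on the cube. Take for $P_1$ a small multiple of $a_k$, times a non-zero polynomial that vanishes on the excluded $H$.
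\end{pf}

We apply this to the moments of Lemma~\ref{lem:local}, with $\mathcal D(H,H')$ the minimum of $\|H'-OHO^T\|$ on $[-r,r]$ over gauge transformations. These moments depend only on the couplings in $[-\ell,\ell]$. The conclusions thus hold in any longer chain.

\paragraphTitle{Extension to the whole chain}
By Lemma~\ref{lem:rich}, some $M\times M$ minor of $q_1,\dots,q_{\ell_0}$ is a non-zero polynomial in $E$, of degree at most $h=2M\ell_0$. Take $r=\ell_0+hR$. By Lemmas~\ref{lem:local} and~\ref{lem:stable}(i), a gauge transformation makes $H'=H$ on $[-r,r]$; outside this interval we extend it by $1$ or by $\tau$, according to its sign.

The two chains now have the same $q_1,\dots,q_{\ell_0}$ and the same spectra on these sites. By Eq.~\eqref{eq:weight}, $\Pi'(E)=\Pi(E)$ except at no more than $h$ energies. Moreover, $\sum_EE^k[\Pi'(E)-\Pi(E)]=(H'^k-H^k)_{II}=0$ for $0\leq k<h$. The Vandermonde determinant gives $\Pi'=\Pi$ at all energies.

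Since $H$ is regular, the vectors $H^k\xi$, with $\xi$ supported on $I$, span the whole space. The rule $OH^k\xi=H'^k\xi$ preserves their scalar products, so it defines an orthogonal matrix. This matrix satisfies $OH=H'O$ and $O\Gamma=\Gamma O$, and is the identity on $I$.

Suppose that $O$ preserves each site of an interval that contains $I$ and ends at $y-1$. A vector on site $y$ equals $H\xi$, with $\xi$ on site $y-R$, plus a vector on $[y-2R,y-1]$. Its image under $O$ is thus supported on $[y-2R,y]$. By orthogonality, it is supported on $y$. The same induction runs to the left. Hence $O$ is a gauge transformation, which proves Theorem~\ref{th:general}.

\section{Influence of noise}

Here we prove Theorem~\ref{th:noise}. The letter $C$ denotes constants that depend only on $n$ and $R$. Fix $r=\ell_0$ in Lemma~\ref{lem:local}, and consider the windows $W_y=[y-r,y+r]$ with $|y-x|\leq(2N+1)R$. Equation~\eqref{eq:lip} holds for each of them. On each overlap $W_y\cap W_{y+1}$, Lemma~\ref{lem:rigid}(i) and Cramer's rule give a polynomial $P_2\neq0$ such that
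\begin{equation}\label{eq:rigid}
|P_2(H)|\min_{\lambda\in\RR}\|Y-\lambda\|\leq\|[Y,H]\|
\end{equation}
for all on-site $Y$. For the family \eqref{eq:kitaev}, take $r=5$ and $K=4$, and restrict $O$ and $Y$ to be scalar on each site. The hypothesis of Lemma~\ref{lem:stable} then follows from Theorem~\ref{th:kitaev}, whose exceptional set is semialgebraic and of measure zero. Equation~\eqref{eq:rigid} follows from $s_y\neq0$.

A non-zero polynomial $P$ satisfies $|P|\leq\theta$ on a subset of the cube of volume at most $C_P\theta^{1/\deg P}$~\cite{Carbery2001}. There are $O(N)$ windows, and $P_1$, $P_2$ involve a bounded number of couplings. With probability at least $1-\eta$, all their values are therefore at least $\theta$ in modulus, where $1\leq\theta^{-1}\leq C[N/(\zeta\eta)]^C$.

On this event, there are gauge transformations $O^{(y)}$ with $\|H'-O^{(y)}HO^{(y)T}\|\leq C\delta/\theta$ on $W_y$. By Eq.~\eqref{eq:rigid}, the orthogonal matrix $O^{(y+1)T}O^{(y)}$ is within $\epsilon=C\delta/\theta^2$ of $\pm1$ on the overlap. We may assume $\epsilon<1$, as Eq.~\eqref{eq:error} is otherwise trivial. Change the overall signs of the $O^{(y)}$ one after the other, so that each of these products is close to $+1$. Such a product has non-zero trace, and cannot anticommute with $\Gamma$. All the $O^{(y)}$ thus act on $\Gamma$ with the same sign, and $O_y=O^{(y)}_y$ defines a gauge transformation.

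For $|z-y|\leq R$, we have $\|O_z-O^{(y)}_z\|\leq R\epsilon$. Within distance $(2N+1)R$ of $x$, every block of $H''=O^TH'O$ therefore differs from that of $H$ by at most $C\epsilon$. If $O$ reverses $\Gamma$, we replace $H$ by $\tau H\tau$ and $O$ by $O\tau$, which is the exchange in the theorem. The estimate $w_{\rm p}$ is then the same for $H'$ and $H''$.

Let $P_x$ project on the components with $\Gamma=-1$ at site $x$. The contribution of site $y$ to $w_\Lambda(x)$ is $x-y$ times the squared norm of the part of $QP_x$ on that site. Since $|f_N|\leq1$ on $[-1,1]$,
\begin{equation}\label{eq:cs}
|w_{\rm p}(x)-w_\Lambda(x)|\leq2\sqrt n\,\Lambda\,\|[f_N(H'')-Q]P_x\| .
\end{equation}
The inequality $1-(\gamma+u)^2\leq(1-\gamma^2)(1-u^2)$ for $u\geq0$ gives $|\operatorname{sgn}E-f_N(E)|\leq e^{-N\gamma^2}$ for $\gamma\leq|E|\leq1$. For $|E|<\gamma$, the difference is at most one. Hence
\begin{equation}\label{eq:approx}
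\|[f_N(H)-Q]P_x\|^2\leq d\,[\nu_x(\gamma)+e^{-2N\gamma^2}] .
\end{equation}
The polynomial $f_N$ has degree $2N+1$, so in $f_N(H)P_x$ and $f_N(H'')P_x$ we may restrict both chains to $|y-x|\leq(2N+1)R$. Its Lipschitz constant on $[-1,1]$ is at most $N+1$. Expanding in the two eigenbases shows that the same constant applies to symmetric matrices in the Frobenius norm. Thus $\|[f_N(H'')-f_N(H)]P_x\|\leq CN^{3/2}\epsilon$. Together with Eqs.~\eqref{eq:cs} and~\eqref{eq:approx}, this proves Theorem~\ref{th:noise}.

\section{Ambiguity of the zero-bias profile}

Here we prove Theorem~\ref{th:nogo}. Let $A^{(2)}$ have $t_x=1$ and no other coupling. Let $A^{(1)}$ have $s_x=1$, $\mu_1=\mu_L=-1$, and no other coupling. The chain $A^{(j)}$ has $2j$ zero modes, and its other energies have modulus $1$ or $\sqrt2$. Its central third consists of isolated dimers, with $w(x)=-j$.

The zero modes have no weight in the central third, so $\bar w$ is continuous at $A^{(j)}$. Choose a bounded open neighbourhood $\mathcal N_j$ on which $|\bar w+j|<0.1$, and on which exactly $2j$ levels lie in the energy window, with none on its boundary. The profile is a smooth function on $\mathcal N_j$. We show that the images of $\mathcal N_1$ and $\mathcal N_2$ share an open subset of the hyperplane $\sum_x\rho(x)=1$.

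\paragraphTitle{Chains with four zero modes}
Let $k=\lfloor L/2\rfloor$, and let $\epsilon>0$ be small. Choose $0<\varphi<\pi/4$ and positive weights $\omega_3,\dots,\omega_{k+1}$, with $\omega_3<\epsilon$ and $\omega_{x+1}<\epsilon\omega_x$. Let $\Omega_{\rm o}>\Omega_{\rm e}$ be their sums over odd and even $x$. Define $v_x=(\sqrt{\omega_x},0)$ for odd $x\geq3$, $v_x=(0,\sqrt{\omega_x})$ for even $x\geq4$, and
\begin{equation}
v_1=\big(\sqrt{1-\Omega_{\rm o}}\cos\varphi,\ \sqrt{1-\Omega_{\rm e}}\sin\varphi\big),\qquad
v_2=\big(-\sqrt{1-\Omega_{\rm o}}\sin\varphi,\ \sqrt{1-\Omega_{\rm e}}\cos\varphi\big).
\end{equation}
The two components of $v$ are orthonormal vectors supported on $[1,k+1]$. Define $v'$ on $[k,L]$ by the mirror construction, with its own parameters $\omega'_x$ and $\varphi'$. We impose the open condition $\omega_{k+1}<\omega'_k$.

Set $t_x=1$ and $\mu_k=\mu_{k+1}=s_k=0$, and fix the other couplings by
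\begin{equation}
\mu_xv_x+s_xv_{x+1}+v_{x+2}=0\quad(x\leq k-1),\qquad
\mu_xv'_x+s_{x-1}v'_{x-1}+v'_{x-2}=0\quad(x\geq k+2).
\end{equation}
The angles between consecutive vectors stay away from $0$ and $\pi$. These equations therefore have unique solutions, of order $\sqrt\epsilon$, and the chain lies in $\mathcal N_2$. It satisfies $Av=0$ and $A^Tv'=0$, so its profile is
\begin{equation}\label{eq:profile}
\rho(x)=\big(|v_x|^2+|v'_x|^2\big)/4 .
\end{equation}
We have $|v_1|^2=1-\Omega_{\rm o}\cos^2\varphi-\Omega_{\rm e}\sin^2\varphi$, whose derivative in $\varphi$ does not vanish. The sequences $(|v_x|^2)$ thus fill an open subset of the sequences on $[1,k+1]$ with sum two, and likewise for $v'$. Since the two supports overlap, the profiles \eqref{eq:profile} fill an open subset $\mathcal O$ of the hyperplane.

\paragraphTitle{Chains with two zero modes}
For such a profile, define positive numbers by
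\begin{equation}
b_x^2=2\rho(x)\ \ (x<k),\qquad b_k^2=\frac{\omega_k+\omega_{k+1}}2,\qquad
a_k^2=\frac{\omega'_k-\omega_{k+1}}2,\qquad a_x^2=2\rho(x)\ \ (x>k).
\end{equation}
Then $b$ and $a$ are unit vectors supported on $[1,k]$ and $[k,L]$, and $\rho(x)=(a_x^2+b_x^2)/2$. Take $s_x=1$, $t_x=0$ and $\mu_k=0$, with $\mu_x=-b_{x+1}/b_x$ for $x<k$ and $\mu_x=-a_{x-1}/a_x$ for $x>k$. This gives $Ab=0$ and $A^Ta=0$. As $\epsilon\to0$, $\mu_1$ and $\mu_L$ tend to $-1$, and the other $\mu_x$ tend to zero. This chain therefore lies in $\mathcal N_1$, and has the same profile.

By Sard's theorem, $\mathcal O$ contains a common regular value of the profile maps on $\mathcal N_1$ and $\mathcal N_2$. Each map is a submersion at a preimage of this value. On a small ball around it, the distributions of the profiles coming from $\mathcal N_1$ and from $\mathcal N_2$ thus both dominate a positive multiple of the Lebesgue measure. Let $p$ be the mass of this common lower bound. At each point of the ball, any prediction is at least $1/2$ away from one of $-1$ and $-2$, and hence at least $0.4$ away from the labels in the corresponding $\mathcal N_j$. This proves Theorem~\ref{th:nogo}.

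\end{document}
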